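\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\title{Hylland--Zeckhauser equilibria of generic markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the generic determinacy problem for the Hylland--Zeckhauser market, in which agents buy lotteries over indivisible goods with token money. For equal budgets, arbitrary fixed capacities and generic utilities, we show that there are finitely many equilibrium allocations. Equal budgets are necessary: with $n\ge3$ agents and goods, every other budget vector yields a continuum of allocations on an open set of utilities. The maximal number of equilibrium allocations of a generic market with $n$ agents and $n$ goods is $n^{\Theta(n)}$. We then decide whether incentives to misreport vanish under replication. One selection of equilibria is asymptotically strategy-proof on every generic market, whereas on an explicit market with five goods no selection is.
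\end{abstract}
\maketitle

\section{Introduction}

In 1979, Hylland and Zeckhauser \cite{HZ} proposed to assign indivisible goods by giving each agent one unit of token money and selling probability shares of the goods. An equilibrium of this \emph{HZ market} always exists, and it is efficient and envy-free. It need not be unique \cite{VY,CCPY}, so a mechanism has to select one. Already for three agents and three goods, an open set of markets has exactly two equilibrium allocations (Example~\ref{ex:three}), and one of them can be profitably upset by a single agent however often the market is replicated (Example~\ref{ex:unstable}). This raises two questions. How large is the set of equilibria of a typical market? Can one select from it so that the gain from misreporting vanishes in large markets?

For smooth exchange economies, Debreu \cite{Debreu} proved that equilibria are finite in number for generic endowments. For additive utilities without the requirement that each agent receive exactly one unit, the competitive utility profile is unique for goods \cite{EG}, and there are finitely many profiles when bads are present \cite{BMSY}. To our knowledge, no such theorem was known for the HZ market. Debreu's argument does not apply: demand is neither smooth nor single-valued, and the data that one would perturb are fixed by the model, since budgets are equal and capacities are integers. Only the utilities can vary, and they do not appear in the budget and clearing equations.

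As for the second question, Hylland and Zeckhauser argued informally that truthful reporting is nearly optimal in large markets. He, Miralles, Pycia and Yan \cite{HMPY} proved this for replicated markets under a regularity assumption on the limit, in the spirit of Roberts and Postlewaite \cite{RP}. Azevedo and Budish \cite{AB} treat an agent who faces randomly drawn reports. Echenique, Erlanson and Vakarova \cite{EEV} construct mechanisms that are approximately envy-free and approximately incentive compatible near a given distribution of types. We consider mechanisms that return an exact equilibrium at every profile, and an agent who knows the other reports.

In Section~\ref{sec:framework}, we recall the model. In Section~\ref{sec:dim}, we split the equilibrium equations into those that move with the utilities and those that do not. The main step is that the latter are always transverse (Lemma~\ref{lem:smooth}), because a linear relation among their differentials forces a sum of squares to vanish. Sard's theorem then handles the former. The use of Sard's theorem in the payoffs goes back to Harsanyi \cite{Harsanyi}. A separate analysis of the locus that the payoffs do not move, followed by a count in a product of projective spaces, is used in \cite{BPS} for conditional independence equilibria.

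\begin{theorem}[Theorem~\ref{thm:finite}, Theorem~\ref{thm:budgets}]
For any masses and capacities, the HZ market has finitely many equilibrium allocations for generic utilities. For $n\ge3$ agents, $n$ goods in unit supply and individual budgets $b_1,\dots,b_n>0$, this conclusion holds if and only if $b_1=\dots=b_n$.
\end{theorem}

Section~\ref{sec:number} is devoted to counting. The upper bound combines a B\'ezout number with the upper bound theorem for polytopes. The lower bound shows that the number of equilibria can be superexponential.

\begin{theorem}[Theorem~\ref{thm:count}]
A generic market with $n\ge3$ agents and $n$ goods in unit supply has at most $2^{10n}n^{3n/2}$ equilibrium allocations. On a nonempty open set of utilities it has at least $\lfloor n/2\rfloor!$.
\end{theorem}

In Section~\ref{sec:incentives}, we deduce from finiteness that some equilibrium allocation survives all small changes of the population. This removes the regularity assumption for generic markets. We also show that the exceptional markets cannot be included.

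\begin{theorem}[Theorem~\ref{thm:sp}, Theorem~\ref{thm:counter}]
There is an HZ mechanism that is asymptotically strategy-proof on every generic market. On the other hand, there is a market with $28$ agents and five goods such that, in each of its replicas and under every HZ mechanism, some agent gains at least $1/10$ by misreporting.
\end{theorem}

\section{Framework and examples}\label{sec:framework}

This section fixes the notation and collects the facts on demand that we use. We write $[n]=\{1,\dots,n\}$ and $\one=(1,\dots,1)$.

\subsection{Markets and equilibria}
A \emph{market} $M=(w,c,u)$ has types of agents $i\in[n]$ with masses $w_i>0$, and goods $j\in[m]$ with capacities $c_j>0$, where $W:=\sum_iw_i\le\sum_jc_j$. The utility vector of type $i$ is the row $u_i$ of the matrix $u\in\R^{n\times m}$. In a \emph{unit market}, $m=n$ and all masses and capacities equal $1$. For fixed $(w,c)$, a property holds for \emph{generic} $u$ if it holds outside the zero set of a nonzero real polynomial in $u$.

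A \emph{lottery} is a point of the probability simplex $\Delta\subset\R^m$. A \emph{price vector} is a vector $p\in\R^m$ with $\min_jp_j=0$. This is the usual normalization of prices; see \cite[Section~3]{VY}. For $v\in\R^m$, a lottery is \emph{optimal} if it maximizes $v\cdot z$ on $\{z\in\Delta:p\cdot z\le1\}$. We denote the maximum by $V(v,p)$, and the set of cheapest optimal lotteries by $D(v,p)$.

\begin{definition}
An \emph{equilibrium} is a pair $(x,p)$ of a point $x\in\Delta^n$ and a price vector $p$ such that
\begin{itemize}
\item $x_i\in D(u_i,p)$ for every type $i$;
\item $d_j(x):=\sum_iw_ix_{ij}\le c_j$ for every good $j$, with equality if $p_j>0$.
\end{itemize}
We call $x$ an \emph{equilibrium allocation}.
\end{definition}

We count allocations rather than prices, since one allocation is often supported by a continuum of prices. For instance, this happens in a unit market whose agents have different favorite goods.

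\subsection{Demand}
A good $j$ is a \emph{favorite} of $v$ if $v_j=\max_kv_k$. The next two lemmas are standard; compare \cite{HZ,VY}.

\begin{lemma}\label{lem:line}
Let $z$ be an optimal lottery for $(v,p)$ whose support contains a good that is not a favorite. Then $p\cdot z=1$, and there are $\lambda>0$ and $\nu\in\R$ such that
\begin{equation}\label{eq:line}
p_j-1\ge\lambda v_j+\nu\quad\text{for all }j,\qquad\text{with equality for }j\in\supp z.
\end{equation}
Conversely, suppose that a lottery $z$ satisfies $p\cdot z=1$ and \eqref{eq:line} with $\lambda>0$. Then $D(v,p)$ consists of the lotteries of cost $1$ supported on the goods for which \eqref{eq:line} is an equality.
\end{lemma}
\begin{proof}
By linear programming duality, there are $\alpha\ge0$ and $\mu$ with $v_j\le\alpha p_j+\mu$ for all $j$, with equality on $\supp z$, and with $\alpha(1-p\cdot z)=0$. If $\alpha=0$, every good in $\supp z$ is a favorite. Hence $\alpha>0$, and we take $\lambda=1/\alpha$. For the converse, every affordable lottery $z'$ satisfies
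\[
\lambda\,v\cdot z'+\nu\le p\cdot z'-1\le0=\lambda\,v\cdot z+\nu,
\]
and $z'$ is optimal exactly when both inequalities are equalities.
\end{proof}

\begin{lemma}\label{lem:berge}
For fixed $v$, the function $V(v,\cdot)$ is continuous on the set of price vectors. The correspondence $D(v,\cdot)$ has nonempty convex values and a closed graph.
\end{lemma}
\begin{proof}
Some good costs less than the budget, so the budget set depends continuously on $p$. Thus $V(v,\cdot)$ is continuous, and limits of optimal lotteries are optimal. Each $D(v,p)$ is a nonempty face of the budget set. Let $z^s\in D(v,p^s)$ with $(z^s,p^s)\to(z,p)$, and suppose that $z'$ is optimal at $p$ with $p\cdot z'<p\cdot z\le1$. By Lemma~\ref{lem:line}, $z'$ is supported on favorites. It is therefore optimal at $p^s$ for large $s$, so $p^s\cdot z^s\le p^s\cdot z'$. Passing to the limit gives a contradiction.
\end{proof}

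\subsection{An example}
In regular smooth exchange economies, the number of equilibria is odd \cite{Dierker}. HZ markets behave differently, even for generic utilities.

\begin{example}\label{ex:three}
Consider the unit market with $n=3$ and $u_i=(1,v_i,0)$, where
\[
1>v_1>\tfrac12>v_2>v_3>0.
\]
Increasing affine transformations of the rows do not change the equilibria, so this describes an open set of utilities.

In equilibrium all goods are consumed, whence $p_1>p_2>p_3=0$ and $p_1>1$. By Lemma~\ref{lem:line} every agent spends $1$, so $p_1+p_2=3$. Put $t=p_2/p_1$. An agent with $v_i<t$ buys none of good $2$. An agent with $v_i>t$ buys the amount
\[
f(t)=\min\Big\{\frac{1+t}{3t},\ \frac{2-t}{3(1-t)}\Big\},
\]
and an agent with $v_i=t$ buys any amount in $[0,f(t)]$. If the market for good $2$ clears, so do the other two. Since $2/3<f(t)\le1$, with $f(t)=1$ only for $t=1/2$, the equilibria are given by $t=1/2$ and $t=v_2$. For $(v_1,v_2,v_3)=(\frac34,\frac13,\frac14)$, the two allocations are
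\[
x'=\begin{pmatrix}0&1&0\\1/2&0&1/2\\1/2&0&1/2\end{pmatrix}
\qquad\text{and}\qquad
x''=\begin{pmatrix}1/6&5/6&0\\7/18&1/6&4/9\\4/9&0&5/9\end{pmatrix},
\]
with prices $(2,1,0)$ and $(\frac94,\frac34,0)$, respectively.
\end{example}

\section{Dimension of generic equilibrium sets}\label{sec:dim}

In this section, $w$ and $c$ are fixed and arbitrary. We cover the equilibrium allocations by finitely many square polynomial systems, and show that these have only nondegenerate solutions in the relevant domain when $u$ is generic.

\subsection{Patterns and their equations}
Given nonempty sets $S_1,\dots,S_n\subseteq[m]$, put
\[
I=\{i:|S_i|\ge2\},\qquad J=\bigcup_{i\in I}S_i,\qquad E=\{(i,j):i\in I,\ j\in S_i\}.
\]
Let $G$ be the bipartite graph with parts $I$ and $J$ and edge set $E$.

\begin{definition}
A \emph{pattern} is a tuple $P=(S_1,\dots,S_n;Z)$, where $Z\subseteq J$ meets every connected component of $G$. We write $k=|I|$ and $r=|J\setminus Z|$.
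\end{definition}

Let $c'_j=c_j-\sum_{i:\,S_i=\{j\}}w_i$. We introduce variables $x_{ij}$ for $(i,j)\in E$, variables $\pi_j$ for $j\in J\setminus Z$, and variables $\lambda_i,\nu_i$ for $i\in I$. We set $\pi_j=-1$ for $j\in Z$. The equations of $P$ are
\begin{align}
\sum_{j\in S_i}x_{ij}&=1&&(i\in I),\label{eq:A}\\
\sum_{j\in S_i}x_{ij}\pi_j&=0&&(i\in I),\label{eq:B}\\
\sum_{i:\,(i,j)\in E}w_ix_{ij}&=c'_j&&(j\in J\setminus Z),\label{eq:C}\\
\pi_j-\lambda_iu_{ij}-\nu_i&=0&&((i,j)\in E).\label{eq:D}
\end{align}
These are $|E|+2k+r$ equations in as many variables. Only \eqref{eq:D} depends on $u$.

Let $\mathcal B_P$ be the set of real solutions $(x,\pi)$ of \eqref{eq:A}--\eqref{eq:C} such that all $x_{ij}$ are positive and $\pi$ is nonconstant on $S_i$ for every $i\in I$. Let
\[
Y_{u,P}\subseteq\mathcal B_P\times\R_{>0}^I\times\R^I
\]
be the set defined by \eqref{eq:D}. If $I=\emptyset$, both sets are a single point.

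\begin{lemma}\label{lem:lift}
Suppose that each row of $u$ has pairwise distinct entries, and let $x$ be an equilibrium allocation. Then there is a pattern $P$ with $S_i=\supp x_i$ such that $(x_{ij})_{(i,j)\in E}$ is the first component of a point of $Y_{u,P}$.
\end{lemma}
\begin{proof}
Let $(x,p)$ be an equilibrium. For $i\in I$, the set $S_i$ contains a good that is not a favorite. By Lemma~\ref{lem:line},
\begin{equation}\label{eq:unscaled}
\sum_{j\in S_i}x_{ij}(p_j-1)=0\qquad\text{and}\qquad p_j-1=\lambda_iu_{ij}+\nu_i\quad(j\in S_i)
\end{equation}
with $\lambda_i>0$. In particular, $p$ is nonconstant on $S_i$, and $S_i$ contains a good of price less than $1$.

Let $C$ be a component of $G$. If $C$ contains goods with $d_j(x)<c_j$, put all of them in $Z$ and set $t_C=1$. These goods have price $0$. Otherwise, choose one good $j$ of $C$ with $p_j<1$, put it in $Z$, and set $t_C=1/(1-p_j)$. Define $\pi_j=t_C(p_j-1)$ on $C$, and multiply $\lambda_i$ and $\nu_i$ by $t_C$ for $i$ in $C$. Then $\pi_j=-1$ on $Z$. Equations \eqref{eq:B} and \eqref{eq:D} follow from \eqref{eq:unscaled}, and \eqref{eq:C} holds because all goods in $J\setminus Z$ are exhausted.
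\end{proof}

\subsection{Smoothness of the fixed equations}
No choice of $u$ can remove an excess component of $\mathcal B_P$. The following lemma shows that there is none, whatever the masses and capacities are.

\begin{lemma}\label{lem:smooth}
The differentials of \eqref{eq:A}--\eqref{eq:C} are linearly independent at every point of $\mathcal B_P$. Hence $\mathcal B_P$ is either empty or a smooth manifold of dimension $|E|-2k$.
\end{lemma}
\begin{proof}
Consider a real linear relation among the differentials at $(x,\pi)$, with coefficients $w_i\alpha_i$, $w_i\beta_i$ and $\gamma_j$ for \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C}, respectively. Put $\gamma_j=0$ for $j\in Z$. The coefficients of $dx_{ij}$ and $d\pi_j$ give
\begin{align}
\alpha_i+\beta_i\pi_j+\gamma_j&=0&&((i,j)\in E),\label{eq:rel1}\\
\sum_{i:\,(i,j)\in E}w_i\beta_ix_{ij}&=0&&(j\in J\setminus Z).\label{eq:rel2}
\end{align}
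Multiplying \eqref{eq:rel1} by $w_ix_{ij}\beta_i\pi_j$ and summing over $E$, we obtain
\[
\sum_{i\in I}w_i\alpha_i\beta_i\sum_{j\in S_i}x_{ij}\pi_j
\;+\sum_{(i,j)\in E}w_ix_{ij}(\beta_i\pi_j)^2
\;+\sum_{j\in J}\gamma_j\pi_j\sum_{i:\,(i,j)\in E}w_i\beta_ix_{ij}=0.
\]
The first sum vanishes by \eqref{eq:B}. In the third sum, the terms with $j\notin Z$ vanish by \eqref{eq:rel2}, and the others vanish because $\gamma_j=0$. Since $w_ix_{ij}>0$, we deduce that $\beta_i\pi_j=0$ for all $(i,j)\in E$. As $\pi$ is nonconstant on $S_i$, this gives $\beta_i=0$ for every $i\in I$.

Now \eqref{eq:rel1} reads $\alpha_i=-\gamma_j$ on every edge. Each component of $G$ contains a good of $Z$, where $\gamma_j=0$. Therefore all $\alpha_i$ and $\gamma_j$ vanish. The dimension is $(|E|+r)-(2k+r)$.
\end{proof}

\subsection{Generic finiteness}
We use the semialgebraic Sard theorem: the critical values of a smooth semialgebraic map from a semialgebraic manifold to $\R^d$ form a semialgebraic set of dimension less than $d$ \cite[Theorem~9.6.2]{BCR}. Such a set lies in the zero set of a nonzero polynomial.

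\begin{theorem}\label{thm:finite}
Fix any masses $w$ and capacities $c$. For generic $u$ and every pattern $P$, the set $Y_{u,P}$ is finite, and the Jacobian matrix of \eqref{eq:A}--\eqref{eq:D} is invertible at each of its points. In particular, the market $(w,c,u)$ has finitely many equilibrium allocations.
\end{theorem}
\begin{proof}
We may assume that $I$ and $\mathcal B_P$ are nonempty. Consider the map
\[
\Phi_P:\mathcal B_P\times\R_{>0}^I\times\R^I\longrightarrow\R^E,\qquad
(x,\pi,\lambda,\nu)\longmapsto\Big(\frac{\pi_j-\nu_i}{\lambda_i}\Big)_{(i,j)\in E}.
\]
Its fiber over $u_E=(u_{ij})_{(i,j)\in E}$ is $Y_{u,P}$. By Lemma~\ref{lem:smooth}, its domain is a manifold of dimension $|E|$. For generic $u$, the point $u_E$ is a regular value. The fiber is then discrete and semialgebraic, hence finite.

At a point of this fiber, the differentials of \eqref{eq:A}--\eqref{eq:C} cut out the tangent space of the domain. The left side of \eqref{eq:D} is $\lambda_i((\Phi_P)_{ij}-u_{ij})$. Thus the kernel of the full Jacobian matrix is $\ker d\Phi_P=0$.

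There are finitely many patterns, and the rows of a generic $u$ have pairwise distinct entries. An allocation is determined by its supports and its entries on $E$. The last assertion therefore follows from Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Unequal budgets}
Suppose that agent $i$ has the budget $b_i>0$ in place of $1$. Lemma~\ref{lem:line} then holds with $b_i$ in place of $1$. However, the prices on a component of $G$ can no longer be rescaled as in Lemma~\ref{lem:lift} without changing the allocation. An arbitrarily small inequality of budgets suffices to destroy finiteness.

\begin{theorem}\label{thm:budgets}
Let $n\ge3$. The unit market with budgets $b_1,\dots,b_n>0$ has finitely many equilibrium allocations for generic $u$ if and only if all budgets are equal. Otherwise, it has a continuum of equilibrium utility profiles for all $u$ in a nonempty open set.
\end{theorem}
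\begin{proof}
For equal budgets, rescale the currency and apply Theorem~\ref{thm:finite}. Otherwise, assume that $b_1>b_2$ and put $\theta=b_2/(b_1-b_2)$. Consider the open set of $u$ for which good $i$ is the unique favorite of agent $i$ for all $i\ge3$, and
\[
u_{i1}>u_{i2},\qquad u_{ij}<u_{i2}-\theta(u_{i1}-u_{i2})\qquad(i=1,2,\ j\ge3).
\]
For $0<t<b_2$, let $p=(b_1+b_2-t,\,t,\,0,\dots,0)$. Give good $i$ to agent $i$ for $i\ge3$, and set
\[
x_{i1}=\frac{b_i-t}{b_1+b_2-2t},\qquad x_{i2}=1-x_{i1}\qquad(i=1,2).
\]
All goods are exhausted, and agents $1$ and $2$ spend exactly their budgets. For $i=1,2$, let $\lambda_i=(p_1-p_2)/(u_{i1}-u_{i2})$. Since $p_1-p_2>b_1-b_2$, we have
\[
p_2+\lambda_i(u_{ij}-u_{i2})<t-\theta(b_1-b_2)<0=p_j\qquad(j\ge3).
\]
By Lemma~\ref{lem:line}, $(x,p)$ is an equilibrium. Finally, $x_{11}$ is strictly increasing in $t$, and so is the utility of agent $1$.
\end{proof}

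\section{Number of equilibria of generic markets}\label{sec:number}

We return to equal budgets. We first bound the number of equilibria with a given pattern, and then the number of patterns that occur in one market.

\begin{proposition}\label{prop:bezout}
For generic $u$ and every pattern $P$,
\[
|Y_{u,P}|\le\binom{k}{|E|-k-r}\le2^n.
\]
In particular, $Y_{u,P}$ is empty unless $k+r\le|E|\le2k+r$.
\end{proposition}
\begin{proof}
Homogenize $x$ and $(\pi,\lambda,\nu)$ separately, so that the equations define divisors in $\PP^{|E|}\times\PP^{2k+r}$. Let $h_1,h_2$ be the hyperplane classes in the Chow ring. Equations \eqref{eq:A} and \eqref{eq:C} have class $h_1$, equations \eqref{eq:B} have class $h_1+h_2$, and equations \eqref{eq:D} have class $h_2$. By Theorem~\ref{thm:finite}, the points of $Y_{u,P}$ persist under a small perturbation to a general system of these bidegrees. Their number is thus at most the coefficient of $h_1^{|E|}h_2^{2k+r}$ in $h_1^{k+r}(h_1+h_2)^kh_2^{|E|}$.
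\end{proof}

The upper bound theorem \cite{McMullen} states that a $d$-polytope with $s$ vertices has, in every dimension, at most as many faces as the cyclic $d$-polytope with $s$ vertices. The latter is simplicial and has at most $2\binom{s}{\lfloor d/2\rfloor}$ facets. Hence there are at most $2^{d+1}\binom{s}{\lfloor d/2\rfloor}$ nonempty faces.

\begin{theorem}\label{thm:count}
Let $m=n\ge3$. For any masses and capacities, a generic market has at most $2^{10n}n^{3n/2}$ equilibrium allocations. There is a nonempty open set of unit markets with at least $\lfloor n/2\rfloor!$ equilibrium allocations.
\end{theorem}
\begin{proof}
Let $u$ be generic and let $(x,p)$ be an equilibrium. For each type $i$, there are $\lambda_i>0$ and $\nu_i$ satisfying \eqref{eq:line}. Indeed, either Lemma~\ref{lem:line} applies, or type $i$ receives its unique favorite and any large $\lambda_i$ works. The set
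\[
T=\{(i,j):p_j-1=\lambda_iu_{ij}+\nu_i\}
\]
contains the support of $x$. The vector $(u_{ij})_{(i,j)\in T}$ lies in the image of a rational map in the $3n$ variables $p,\lambda,\nu$, and this map depends only on $T$. Since $u$ is generic, $|T|\le3n$.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\R^n$, and let $Q\subset\R^{3n}$ be the convex hull of the points
\[
a_{ij}=(\mathbf e_j,\,-u_{ij}\mathbf e_i,\,-\mathbf e_i).
\]
The linear form $(p-\one,\lambda,\nu)$ is nonnegative on $Q$, and it vanishes at $a_{ij}$ exactly when $(i,j)\in T$. So $T$ is determined by a nonempty face of $Q$. As $Q$ has dimension less than $3n$ and at most $n^2$ vertices, the number of possible sets $T$ is at most
\[
2^{3n}\binom{n^2}{\lfloor3n/2\rfloor}\le2^{3n}(2n)^{3n/2}.
\]
Given $T$, there are at most $2^{3n}$ supports, and at most $2^n$ choices of $Z$ for each. By Lemma~\ref{lem:lift} and Proposition~\ref{prop:bezout}, the number of equilibrium allocations is at most $2^{8n}(2n)^{3n/2}\le2^{10n}n^{3n/2}$.

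For the lower bound, put $K=\lfloor n/2\rfloor$. Take goods $A_1,\dots,A_K,B_1,\dots,B_K$ and $K$ pairs of agents. If $n$ is odd, add one good of price $0$ and one agent, who has it as her unique favorite and receives it. Both agents of the $g$-th pair have utility $l$ for $A_l$, utility $0$ for $B_g$, and utility $-K^2$ for all remaining goods. For a permutation $\sigma$ of $[K]$, set
\[
p(A_l)=1+\frac{l^2}{K^2},\qquad p(B_g)=1-\frac{\sigma(g)^2}{K^2}.
\]
Give each agent of the $g$-th pair one half of $A_{\sigma(g)}$ and one half of $B_g$. This lottery costs $1$, and all goods are exhausted.

Write $s=\sigma(g)$, and take $\lambda=2s/K^2$ and $\nu=-s^2/K^2$. Then \eqref{eq:line} is an equality for $B_g$, and for $A_l$ it reads $(l-s)^2\ge0$. For the remaining goods it is strict, since its right side is less than $-2$. Thus equality holds only for the two goods that the agent receives. For nearby utilities, we solve these two equalities for $(\lambda,\nu)$, and the strict inequalities persist. By Lemma~\ref{lem:line}, all $K!$ allocations remain equilibrium allocations on a neighborhood of $u$.
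\end{proof}

\begin{remark}
The maximal number of equilibrium allocations of a generic unit market therefore lies between $n^{(1/2-o(1))n}$ and $n^{(3/2+o(1))n}$. We do not know the constant in the exponent.
\end{remark}

\section{Incentives in replicated markets}\label{sec:incentives}

A market is \emph{integral} if its masses and capacities are integers and its types have distinct utility vectors. We regard $w_i$ as the number of agents who report $u_i$, and we disregard the order of the types. The \emph{$N$-replica} of $M=(w,c,u)$ is $NM=(Nw,Nc,u)$. It has the same equilibria as $M$.

\begin{definition}
An \emph{HZ mechanism} assigns an equilibrium to every integral market. Let $g_N(M)$ be the supremum of the utility that a single agent of $NM$ gains by changing her report, when all others report truthfully. The mechanism is \emph{asymptotically strategy-proof on $M$} if $g_N(M)\to0$ as $N\to\infty$.
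\end{definition}

Even for generic markets, this property depends on the selection.

\begin{example}\label{ex:unstable}
In Example~\ref{ex:three}, let one agent of type $1$ in the $N$-replica report $(1,v',0)$ with $v_2<v'<1/2$. The demand for good $2$ is then less than $N$ for $t>v_2$, and more than $N$ for $t<v_2$. Hence $t=v_2$. If the mechanism selects $x'$ under truthful reports, this agent raises her utility from $3/4$ to $19/24$, for every $N$.
\end{example}

\subsection{Stable allocations}
A \emph{$\delta$-perturbation} of a market moves a mass $\delta$ from one type to a new type with an arbitrary utility vector. After dividing by $N$, a misreport in $NM$ is a $1/N$-perturbation of $M$. For an equilibrium allocation $x^*$ of $M$, let $\mathcal E(x^*)$ be the set of equilibria $(x^*,p)$.

\begin{definition}
The allocation $x^*$ is \emph{stable} if, for every $\varepsilon>0$, there is $\delta_0>0$ such that every $\delta$-perturbation with $\delta\le\delta_0$ has an equilibrium at distance less than $\varepsilon$ from $\mathcal E(x^*)$. Here the lottery of the new type is omitted.
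\end{definition}

We describe equilibria as fixed points. Fix $R>W/\min_jc_j$, and let $\pr$ be the coordinatewise projection onto $[0,R]^m$. For $p\in[0,R]^m$, put $q(p)=p-(\min_jp_j)\one$.

\begin{lemma}\label{lem:fixed}
The equilibria of $M$ are exactly the points $(x,p)\in\Delta^n\times[0,R]^m$ such that
\[
x_i\in D(u_i,q(p))\quad\text{for all }i,\qquad p=\pr\big(q(p)+d(x)-c\big).
\]
They form a nonempty compact set.
\end{lemma}
\begin{proof}
Total spending is at most $W$. Thus an equilibrium has $p_j\le W/c_j<R$, and it satisfies the displayed conditions. Conversely, assume these conditions, and let $t=\min_jp_j$. If $t>0$, then $p_j\le p_j-t+d_j(x)-c_j$ for every $j$. This contradicts $\sum_jd_j(x)=W\le\sum_jc_j$. Hence $p=q(p)$. If $p_j>0$, then $d_j(x)\ge c_j$, so $p_j\le W/c_j<R$. It follows that $d_j(x)\le c_j$ for all $j$, with equality if $p_j>0$. The last assertion follows from Lemma~\ref{lem:berge} and Kakutani's theorem.
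\end{proof}

The next proof adapts Kinoshita's argument for essential components of fixed points \cite{Kinoshita}.

\begin{proposition}\label{prop:stable}
A market with finitely many equilibrium allocations has a stable one.
\end{proposition}
\begin{proof}
Let $\mathcal E_1,\dots,\mathcal E_l$ be the sets $\mathcal E(x^*)$. They are disjoint compact subsets of $X=\Delta^n\times[0,R]^m$. Suppose that no allocation is stable. Then there are disjoint open neighborhoods $U_a\supseteq\mathcal E_a$ with the following property. For all $a\in[l]$ and $s\ge1$, some $\delta$-perturbation $M_{a,s}$, with $\delta<\min\{1/s,w_1,\dots,w_n\}$, has no equilibrium in $U_a$. If $M_{a,s}$ moves the mass $\delta$ from type $i$ to the utility vector $v$, set
\[
\Gamma_{a,s}(x,p)=\delta\,\big(D(v,q(p))-x_i\big).
\]
The possible total demands in $M_{a,s}$ are then the points of $d(x)+\Gamma_{a,s}(x,p)$.

Choose continuous functions $\varphi_a:X\to[0,1]$ that equal $1$ near $\mathcal E_a$ and vanish outside $U_a$. On $X\times[-1,1]^m$, consider the correspondence
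\[
(x,p,\eta)\longmapsto\prod_{i=1}^nD(u_i,q(p))\times\big\{\pr(q(p)+d(x)+\eta-c)\big\}\times\sum_{a=1}^l\varphi_a(x,p)\,\Gamma_{a,s}(x,p).
\]
By Lemma~\ref{lem:berge} and Kakutani's theorem, it has a fixed point $(x^s,p^s,\eta^s)$. We have $\eta^s\to0$. By Lemmas~\ref{lem:berge} and~\ref{lem:fixed}, a subsequence of $(x^s,p^s)$ converges to a point of some $\mathcal E_a$. Far along this subsequence, $\varphi_a(x^s,p^s)=1$ and the other cutoff functions vanish, so $\eta^s\in\Gamma_{a,s}(x^s,p^s)$. Lemma~\ref{lem:fixed}, applied to $M_{a,s}$, now gives an equilibrium of $M_{a,s}$ in $U_a$. This is a contradiction.
\end{proof}

\subsection{A mechanism for all generic markets}

\begin{theorem}\label{thm:sp}
There is an HZ mechanism that is asymptotically strategy-proof on every integral market with finitely many equilibrium allocations. In particular, for all integer masses and capacities, it is asymptotically strategy-proof for generic $u$.
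\end{theorem}
\begin{proof}
Call an integral market \emph{primitive} if its masses and capacities have greatest common divisor $1$. Every integral market is a replica of a unique primitive one, so it suffices to treat these. For each primitive $M$ with finitely many equilibrium allocations, choose a stable allocation $x^M$ by Proposition~\ref{prop:stable}. Let $\mathcal P^M$ be the compact set of price vectors supporting it. For $N\ge3W$, let $\mathcal N(M,N)$ consist of $NM$ and all markets obtained from it by changing one report.

We claim that the sets $\mathcal N(M,N)$ are pairwise disjoint. Suppose that $\mathcal N(M,N)$ meets $\mathcal N(M',N')$. Then $Nc=N'c'$, and the common number of agents $L=NW=N'W'$ is at least $3\max\{W,W'\}^2\ge3WW'$. Let $w(v)$ and $w'(v)$ be the numbers of agents with utility vector $v$ in $M$ and $M'$. We have $|Nw(v)-N'w'(v)|\le2$, so
\[
|w(v)W'-w'(v)W|\le\frac{2WW'}{L}<1.
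\]
The left side is an integer, hence zero. Thus $NM=N'M'$, and primitivity gives $(M,N)=(M',N')$.

We can now define the mechanism. On $NM$ with $N\ge3W$, it selects $x^M$. On the other members of $\mathcal N(M,N)$, it selects an equilibrium whose price vector is closest to $\mathcal P^M$. On all remaining markets, it selects any equilibrium.

Let an agent of type $i$ in $NM$ misreport, and let $p'$ be the selected price vector. By stability, the distance from $p'$ to $\mathcal P^M$ tends to $0$ as $N\to\infty$, uniformly in the report. This includes reports that coincide with an existing type: since $D(v,p)$ is convex, two identical types can be merged by averaging their lotteries, without changing the prices. The agent receives a lottery that is affordable at $p'$, so her utility is at most $V(u_i,p')$. Moreover, $V(u_i,p)=u_i\cdot x^M_i$ for every $p\in\mathcal P^M$. By Lemma~\ref{lem:berge}, $V(u_i,\cdot)$ is uniformly continuous on the price vectors in $[0,R]^m$. We conclude that $g_N(M)\to0$. The last assertion follows from Theorem~\ref{thm:finite}.
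\end{proof}

\subsection{A market that remains manipulable}
Let $M_0$ be the market with
\[
w=(13,13,1,1),\qquad c=(3,3,3,3,16),\qquad
u=\begin{pmatrix}
1&-1&-2&-2&0\\
-2&-2&1&-1&0\\
1&-1&-1&0&-1\\
-1&0&1&-1&-1
\end{pmatrix}.
\]
It is invariant under the simultaneous exchange of types $1\leftrightarrow2$ and $3\leftrightarrow4$, and of goods $1\leftrightarrow3$ and $2\leftrightarrow4$. The two large types confine the prices to a curve, along which the two small types have opposite interests.

\begin{lemma}\label{lem:prices}
Replace types $3$ and $4$ of $M_0$ by any types of total mass $2$, each of which has good $1$ or good $3$ as its unique favorite. Then every equilibrium satisfies
\[
p-\one=(\lambda_1,-\lambda_1,\lambda_2,-\lambda_2,0),\qquad\lambda_1,\lambda_2>0,\qquad\rho:=\lambda_1/\lambda_2\in[\tfrac12,2].
\]
Every type spends $1$, and type $i\in\{1,2\}$ buys only goods with $p_j-1=\lambda_iu_{ij}$.
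\end{lemma}
\begin{proof}
Total mass and total capacity are both $28$, so all goods are exhausted. Since $c_5>28-13$, types $1$ and $2$ both buy good $5$. Put $y=p-p_5\one$ and $\beta=1-p_5$. By Lemma~\ref{lem:line}, there are $\lambda_1,\lambda_2>0$ such that $y_j\ge\lambda_iu_{ij}$ for $i=1,2$, with equality on $\supp x_i$. Furthermore,
\begin{equation}\label{eq:beta}
\beta=\lambda_i\,u_i\cdot x_i<\lambda_i\qquad(i=1,2).
\end{equation}
Types $1$ and $2$ together buy at least one unit of each good. Hence $y_j=\max\{\lambda_1u_{1j},\lambda_2u_{2j}\}$, that is,
\[
y=\big(\lambda_1,\ -\min\{\lambda_1,2\lambda_2\},\ \lambda_2,\ -\min\{\lambda_2,2\lambda_1\},\ 0\big).
\]

Suppose that $\lambda_1>2\lambda_2$. Then type $1$ buys only goods $1$ and $5$, and type $2$ does not buy good $1$. So type $1$ holds at least one unit of good $1$, and \eqref{eq:beta} gives $\beta>0$. Type $2$ holds at least one unit of each of the goods $2$ and $4$, and at most three units of good $3$. Its total utility is at most $3-2-1=0$, and \eqref{eq:beta} gives $\beta\le0$. This contradiction and its symmetric counterpart show that $\rho\in[\frac12,2]$. Hence $y=(\lambda_1,-\lambda_1,\lambda_2,-\lambda_2,0)$.

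By \eqref{eq:beta}, goods $1$ and $3$ cost more than $1$. By Lemma~\ref{lem:line}, every type spends $1$. Therefore $28\beta=c\cdot y=0$, and $p-\one=y$.
\end{proof}

\begin{theorem}\label{thm:counter}
For every HZ mechanism and every $N\ge1$, we have $g_N(M_0)\ge1/10$.
\end{theorem}
\begin{proof}
Consider prices as in Lemma~\ref{lem:prices}. Lemma~\ref{lem:line}, with $\lambda=\lambda_1+\lambda_2$ and $\nu=-\lambda_2$ or $\nu=-\lambda_1$, shows that the unique optimal lotteries of types $3$ and $4$ are
\[
z_3=\frac{(1,0,0,\rho,0)}{1+\rho}\qquad\text{and}\qquad z_4=\frac{(0,1,\rho,0,0)}{1+\rho}.
\]
Their utilities are $1/(1+\rho)$ and $\rho/(1+\rho)$. Under truthful reports, one of these is at most $1/2$. As the argument below applies to all equilibria, by symmetry we may assume that it is the utility of type $3$.

Let one agent of type $3$ report $v=(1,-1,-1,0,\frac35)$. Divide masses and capacities by $N$, so that she has mass $\delta=1/N$. Take any equilibrium of the new market. Lemma~\ref{lem:prices} applies to it, and from now on $\lambda_1,\lambda_2,\rho,z_3,z_4$ refer to its prices.

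Let $z$ be the lottery of the deviating agent and put $V=v\cdot z$. Good $5$ is affordable and good $1$ is not, so $\frac35\le V<1$. Since $p\cdot z=1$, inequality \eqref{eq:line} has the form $p_j-1\ge\lambda(v_j-V)$. For $j=4$, it gives $\lambda V\ge\lambda_2$. For $j=2,3$, it follows that
\[
\lambda(v_j-V)=-\lambda(1+V)<-2\lambda_2\le-\lambda_1\le p_j-1.
\]
Thus $z$ is a lottery of cost $1$ on the goods $1,4,5$. We can write $z=\kappa z_3+(1-\kappa)\mathbf e_5$ with $0\le\kappa\le1$.

Suppose that $\kappa<1$. Since $z_3$ is affordable, optimality of $z$ gives $1/(1+\rho)\le\frac35$, so $\rho\ge\frac23>\frac12$. By Lemma~\ref{lem:prices}, type $1$ then buys only goods $1,2,5$, and its budget equation gives $x_{11}=x_{12}$. Type $2$ does not buy good $1$. Hence the demand for good $1$ minus the demand for good $2$ is at most
\[
\frac{1-\delta+\delta\kappa}{1+\rho}-\frac1{1+\rho}<0.
\]
This is impossible, because both goods are exhausted and $c_1=c_2$.

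We conclude that $z=z_3$. On its support, $v$ agrees with $u_3$. The true utility of the deviating agent is therefore $V\ge\frac35$, and she gains at least $\frac35-\frac12=\frac1{10}$.
\end{proof}

\begin{remark}
The proof bounds the utility of the deviating agent in every equilibrium, and the truthful utilities of types $3$ and $4$ always sum to $1$. Hence Theorem~\ref{thm:counter} also holds, in expectation, for mechanisms that randomize over equilibria.
\end{remark}

\end{document}
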